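\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title{The maximum number of 2-packings in a connected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 2-packing is a set of vertices at pairwise distance at least three. In 2012, Junosza-Szaniawski and Rz\k{a}\.{z}ewski showed that the maximum number of 2-packings in a connected graph on $n$ vertices has exponential growth rate between $1.4970\ldots$ and $1.5399\ldots$. We close this gap to within $10^{-50}$. The rate is $1.538651\ldots$, and it exceeds $(3\cdot 48^{96})^{1/865}$ by an amount between $3\cdot10^{-50}$ and $4\cdot10^{-50}$. We also show that large extremal graphs are almost entirely covered by disjoint copies of one particular tree on 865 vertices.
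\end{abstract}

\section{Introduction}

In how many ways can one choose vertices of a connected graph so that no two of them are close together? If `close' means adjacent, we are counting independent sets, and the star has the most. The question for maximal independent sets was answered by Moon and Moser \cite{MM} for arbitrary graphs, and by F\"uredi \cite{Fur} and Griggs, Grinstead and Guichard \cite{GGG} for connected graphs.

This paper concerns the next distance. A \emph{2-packing} in a graph $G$ is a set of vertices, possibly empty, in which any two are at distance at least 3. Let $p(G)$ be the number of 2-packings in $G$, and let $p(n)$ be the maximum of $p(G)$ over connected graphs on $n$ vertices. This quantity arises in exact algorithms for $L(2,1)$-labelling, where every label class is a 2-packing; see Havet, Klazar, Kratochv\'il, Kratsch and Liedloff \cite{HKKKL}. Junosza-Szaniawski and Rz\k{a}\.{z}ewski \cite{JR} proved that
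\[
p(n)=\Omega(1.4970\ldots^n)\qquad\text{and}\qquad p(n)=O(1.5399\ldots^n).
\]
To our knowledge these are the best previous bounds. We improve both, and our two bounds differ by at most $10^{-50}$ in the base.

Four rooted trees will play a special role.
\begin{itemize}
\item $K$ is a single vertex.
\item $E$ is a single edge, rooted at one end.
\item $W$ consists of a root joined to the roots of four copies of $E$. It has 9 vertices.
\item $U$ consists of a root joined to the roots of 96 copies of $W$. It has 865 vertices.
\end{itemize}
Exactly $3\cdot48^{96}$ of the 2-packings of $U$ avoid the root, and we set
\[
\beta:=\bigl(3\cdot 48^{96}\bigr)^{1/865}=1.538651\ldots.
\]
Our main theorem shows that $\beta$ is extremely close to the growth rate of $p(n)$, but is not equal to it.

\begin{thm}\label{main}
The limit $\lambda:=\lim_{n\to\infty}p(n)^{1/n}$ exists, and
\[
\beta+3\cdot10^{-50}<\lambda<\beta+4\cdot10^{-50}.
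\]
Moreover, $p(n)\le2\lambda^n$ for every $n$, and $p(n)\ge\lambda^{n-1}$ for infinitely many $n$.
\end{thm}

We do not obtain a closed form for $\lambda$. Replacing $U$ by a larger tree would not provide one: we will see in Proposition~\ref{sup} that $\lambda$ is a supremum over rooted trees, and that no tree attains it. Nevertheless, $U$ accounts for nearly all of every large extremal graph.

\begin{thm}\label{stab}
Let $n$ be sufficiently large, and let $G$ be a connected graph on $n$ vertices with $p(G)\ge\beta^n$. Then $G$ contains vertex-disjoint copies of $U$ that cover all but at most $10^{-39}n$ vertices.
\end{thm}

As $\lambda>\beta$, this applies to all large graphs with $p(G)=p(n)$.

The upper bound comes from an inequality that is preserved when rooted trees are joined at a new root. Certificates of this kind were developed systematically by Rote \cite{Rote}, for minimal dominating sets in trees, and by Rosenfeld \cite{Ros}, for other families of sets. Their certificates are polytopes found by computer, whereas ours can be checked with a pocket calculator. Recursions on trees whose growth rate is not achieved by any repeated finite pattern were exhibited by Bui \cite{Bui}.

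In Section~\ref{sec:trees} we reduce the problem to rooted trees and establish the lower bounds. Section~\ref{sec:main} contains the key inequality, Lemma~\ref{key}, and completes the proof of Theorem~\ref{main}. That lemma carries a small penalty term, from which Theorem~\ref{stab} is deduced in Section~\ref{sec:stab}. Some further problems are raised in Section~\ref{sec:end}. All logarithms are natural.

\section{Packings in rooted trees}\label{sec:trees}

Distances cannot decrease on passing to a subgraph, so a 2-packing of $G$ restricts to a 2-packing of every subgraph of $G$. Hence, if the subgraphs $G_1,\ldots,G_k$ together cover $V(G)$, then
\begin{equation}\label{cover}
p(G)\le p(G_1)\cdots p(G_k).
\end{equation}
Taking a single spanning tree, we see that $p(n)$ is attained by a tree.

\begin{defn}
Let $T$ be a rooted tree, and write $|T|$ for its number of vertices. The \emph{branches} of $T$ are the components left when the root is deleted, each rooted at its neighbour of the old root. Let $s(T)$ be the number of 2-packings of $T$ that avoid the root. Define $x(T)$ and $y(T)$ so that
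\begin{itemize}
\item $x(T)s(T)$ is the number of 2-packings that contain the root;
\item $y(T)s(T)$ is the number of 2-packings that avoid the root and all its neighbours.
\end{itemize}
\end{defn}

\begin{lem}\label{rec}
Let $T$ have branches $T_1,\ldots,T_d$, and put
\[
S(T):=1+\sum_{i=1}^d x(T_i),\qquad Y(T):=\prod_{i=1}^d y(T_i).
\]
Then
\[
s(T)=S(T)\prod_{i=1}^d s(T_i),\qquad y(T)=\frac1{S(T)},\qquad x(T)=\frac{Y(T)}{S(T)}.
\]
\end{lem}

\begin{proof}
Two vertices in different branches are at distance at least 3 unless both are roots of their branches. So a 2-packing avoiding the root of $T$ is a union of 2-packings of the branches, at most one of which contains the root of its branch. This gives the formulas for $s(T)$ and $y(T)$. A 2-packing containing the root of $T$ is obtained by choosing, in each branch, a 2-packing that avoids the root of that branch and its neighbours. This gives the formula for $x(T)$.
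\end{proof}

In particular $0<x(T)\le y(T)\le1$, and so
\begin{equation}\label{ps}
s(T)\le p(T)=(1+x(T))s(T)\le2s(T).
\end{equation}
For our four trees, Lemma~\ref{rec} gives the following values.
\[
\begin{array}{c|ccccc}
T&|T|&S(T)&s(T)&x(T)&y(T)\\ \hline
K&1&1&1&1&1\\
E&2&2&2&1/2&1/2\\
W&9&3&48&1/48&1/3\\
U&865&3&3\cdot48^{96}&3^{-97}&1/3
\end{array}
\]

\begin{prop}\label{sup}
Let $\lambda:=\sup_T s(T)^{1/|T|}$, where $T$ ranges over all rooted trees. Then:
\begin{itemize}
\item[(i)] $p(n)\le2\lambda^n$ for all $n$, and $p(n)^{1/n}\to\lambda$;
\item[(ii)] the supremum is not attained;
\item[(iii)] $\log\lambda>\log\beta+3^{-97}/2600$;
\item[(iv)] $p(n)\ge\lambda^{n-1}$ for infinitely many $n$.
\end{itemize}
\end{prop}

\begin{proof}
Note that $\lambda\le2$. The upper bound in (i) follows from \eqref{ps}. Given $T$, consider the rooted tree on $n$ vertices whose branches are $\lfloor(n-1)/|T|\rfloor$ copies of $T$ and some copies of $K$. It shows that $p(n)\ge s(T)^{\lfloor(n-1)/|T|\rfloor}$, and (i) follows.

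Let $T^{(M)}$ be the rooted tree whose branches are $M$ copies of $T$. Then
\[
|T^{(M)}|=M|T|+1\qquad\text{and}\qquad s(T^{(M)})=(1+Mx(T))\,s(T)^M.
\]
If $s(T)=\lambda^{|T|}$, then any $M$ with $1+Mx(T)>\lambda$ contradicts the definition of $\lambda$. This proves (ii). Taking $T=U$ and $M=2\cdot3^{97}$ gives
\[
\log\lambda\ge\frac{865M\log\beta+\log3}{865M+1}
=\log\beta+\frac{\log3-\log\beta}{1730\cdot3^{97}+1}.
\]
As $\log3-\log\beta>0.667$, we obtain (iii).

For (iv), we first observe that a tree with $n\ge3$ edges is the union of two edge-disjoint subtrees, each with at least $n/3$ edges. Indeed, root the tree at a centroid, so that each branch has at most $(n+1)/2\le2n/3$ vertices. Select branches in decreasing order of size until they contain at least $n/3$ vertices in total. They then contain at most $2n/3$ vertices. The selected branches together with the root form one subtree, and the remaining branches together with the root form the other.

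Put $q(n):=p(n+1)/\lambda^n$. By \eqref{cover}, for each $n\ge3$ there is $a\in[n/3,2n/3]$ with $q(n)\le q(a)q(n-a)$. Suppose that $q(n)<1$ for all $n\in[N,3N]$, for some $N\ge1$. Then there is $\theta<1$ with $q(n)\le\theta^n$ on this range, and by induction the same holds for all $n\ge N$. This contradicts (i). So every such range contains an $n$ with $q(n)\ge1$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

It remains to bound $\lambda$ from above. We will assign to each rooted tree a cost, which measures how far $s(T)$ falls below the bound we are aiming for. By Lemma~\ref{rec}, a branch $T$ contributes $x(T)$ to the factor $S$ at its parent. The plan is to show that every tree pays a cost at least proportional to this contribution. The tree $W$ pays the lowest rate, $E$ pays slightly more, and all other trees pay considerably more.

\begin{defn}
For a vertex $v$ of a rooted tree $T$, let $T_v$ be the tree formed by $v$ and its descendants, rooted at $v$. We say that $v$ is
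\begin{itemize}
\item \emph{regular} if $T_v$ is a copy of $K$, $E$ or $W$;
\item a \emph{hub} if exactly 96 branches of $T_v$ are copies of $W$, and none is a copy of $K$ or $E$;
\item \emph{irregular} otherwise.
\end{itemize}
Let $b(T)$ be the number of irregular vertices. Put
\[
\delta:=3^{-97}/2100,\qquad \ell:=\log\beta+\delta=0.43090625\ldots,\qquad\eta:=10^{-6}.
\]
The \emph{cost} of $T$ is $c(T):=\ell|T|-\log s(T)-\eta\,b(T)$.
\end{defn}

The trees $K$, $E$ and $W$ have no irregular vertices, so
\[
c(K)=\ell,\qquad c(E)=0.16866532\ldots,\qquad c(W)=0.00695527\ldots.
\]
Let $\kappa:=c(W)/x(W)=0.333853\ldots$. The definition of $\beta$ gives the exact identity
\begin{equation}\label{exact}
\ell-\log3+96\,c(W)=865\delta.
\end{equation}
By Lemma~\ref{rec}, a tree $T$ with branches $T_1,\ldots,T_d$ satisfies
\begin{equation}\label{cost}
c(T)\ge\ell-\eta-\log S(T)+\sum_{i=1}^d c(T_i),
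\end{equation}
and the term $-\eta$ may be omitted if the root is a hub. Define
\[
f_t(S):=\ell-\eta-\log S+t(S-1)\qquad(S\ge1).
\]
If every branch has $c(T_i)\ge t\,x(T_i)$, then \eqref{cost} gives $c(T)\ge f_t(S(T))$. We collect the numerical facts that we need about these convex functions.

\begin{lem}\label{num}
The following hold for all $S\ge1$, unless a smaller range is given.
\begin{itemize}
\item[(i)] $f_{2/5}(S)>0.1146$ and $f_{2/5}(S)>4/(15S)$.
\item[(ii)] $f_{2/5}(S)>1/(3S)$ for $S\le3/2$.
\item[(iii)] $f_{1/2}(S)>2/(5S)$.
\item[(iv)] $f_\ell(S)>1/(5S)+0.06$, and $f_\ell(S)>0.19$ for $S\ge3$.
\item[(v)] $f_\kappa(S)>-10^{-5}$. The function $f_\kappa$ is decreasing on $[1,5/2]$, with $f_\kappa(5/4)>0.29$, $f_\kappa(3/2)>0.19$ and $f_\kappa(5/2)>0.015$.
\item[(vi)] $f_\kappa(1+m/48)>10^{-5}$ for every integer $m\ge0$ other than $96$.
\end{itemize}
\end{lem}

\begin{proof}
Let $t>0$ and $u\ge0$ satisfy $t+u<1$. The derivative of $f_t(S)-u/S$ is $(tS^2-S+u)/S^2$, which is negative at $S=1$. So on $[1,\infty)$ this function decreases until the larger root $S^*$ of the numerator, and increases afterwards. The relevant minima are as follows.
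\[
\begin{array}{cc|cc}
t&u&S^*&f_t(S^*)-u/S^*\\ \hline
2/5&0&5/2&0.11461\ldots\\
2/5&4/15&2.196\ldots&0.0012\ldots\\
1/2&2/5&1.447\ldots&0.0084\ldots\\
\ell&1/5&2.099\ldots&0.067\ldots\\
\kappa&0&2.995\ldots&-0.000002\ldots
\end{array}
\]
These give (i), (iii), and the first assertions of (iv) and (v). The rest of (iv) holds because $1/\ell<3$ and $f_\ell(3)=0.194\ldots$. The three values in (v) are $0.291\ldots$, $0.192\ldots$ and $0.0153\ldots$.

For (ii), take $(t,u)=(2/5,1/3)$. Here $S^*>2$, so the minimum on $[1,3/2]$ is at $3/2$, where it equals $0.0032\ldots$.

Finally, \eqref{exact} gives $f_\kappa(3)=865\delta-\eta<0$, while
\begin{align*}
f_\kappa(3-1/48)-f_\kappa(3)&=\log(144/143)-c(W)>1.3\cdot10^{-5},\\
f_\kappa(3+1/48)-f_\kappa(3)&=c(W)-\log(145/144)>3.4\cdot10^{-5}.
\end{align*}
Part (vi) follows by convexity.
\end{proof}

Call a rooted tree \emph{light} if $S(T)<3/2$, or equivalently if $y(T)>2/3$. Thus $K$ is light, while $E$ and $W$ are not. A light branch does little to reduce the value of $x$ at its parent, so the induction needs a stronger statement for light trees.

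\begin{lem}\label{key}
Let $T$ be a rooted tree other than $E$ and $W$. Then:
\begin{itemize}
\item[(a)] $c(T)\ge\frac25x(T)$;
\item[(b)] if $T$ is light and $T\ne K$, then $c(T)\ge\frac12x(T)$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $|T|$. As $\ell>2/5$, the lemma holds for $K$. So let $T\notin\{K,E,W\}$, and write $c,x,S,Y$ for $c(T),x(T),S(T),Y(T)$. Recall that $x=Y/S$.

Every smaller rooted tree $T'$ satisfies $c(T')\ge\kappa x(T')$. This is checked directly for $E$ and $W$, and holds by induction otherwise. Hence \eqref{cost} gives
\begin{equation}\label{basic}
c(T')\ge f_\kappa(S(T'))\qquad\text{whenever }|T'|\le|T|.
\end{equation}
By Lemma~\ref{num}(v), the induction hypothesis and the fact that $\ell<1/2$, every light branch $T'$ of $T$ therefore satisfies
\begin{equation}\label{light}
c(T')>0.19\qquad\text{and}\qquad c(T')\ge\ell\,x(T').
\end{equation}

We first prove (b). Suppose that $S<3/2$. Then every branch $T'$ has $x(T')<1/2$, so no branch is $K$ or $E$. If some branch is $W$, then $x\le1/3$, while $c>0.19$ by \eqref{basic}, and we are done.

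Suppose then that no branch is $W$. All branches satisfy (a), so $c\ge f_{2/5}(S)>1/(3S)$. This suffices if $Y\le2/3$. If $Y>2/3$, then all branches are light and satisfy (b), so $c\ge f_{1/2}(S)>2/(5S)$. This suffices if $Y\le4/5$.

Finally, suppose that $Y>4/5$, and let $T'$ be any branch. Then $S(T')\le1/Y$, so $c(T')\ge f_\kappa(1/Y)$ by \eqref{basic}. The function $f_\kappa(1/Y)-Y/3$ is positive at $Y=4/5$, and its derivative $1/Y-\kappa/Y^2-1/3$ is positive on $[4/5,1]$. So $c(T')\ge Y/3$. The other branches have non-negative cost, and hence
\[
c-\frac x2\ \ge\ \ell-\eta-\log S-Y\Bigl(\frac1{2S}-\frac13\Bigr)
\ \ge\ \ell-\eta-\log S-\frac1{2S}+\frac13.
\]
The last expression is decreasing on $[1,3/2]$ and equals $0.025\ldots$ at $S=3/2$. This proves (b).

We turn to (a). Suppose that $a$ of the branches are copies of $E$ and $m$ are copies of $W$. Call the remaining branches \emph{ordinary}. Then
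\begin{equation}\label{xbound}
x\le2^{-a}3^{-m}/S,
\end{equation}
and this bound may be multiplied by $2/3$ if some ordinary branch is not light. We have
\[
c(E)>\frac\kappa2+0.0017,\qquad c(E)>\frac25\cdot\frac12-0.0314,\qquad c(W)>\frac25\cdot\frac1{48}-0.0014.
\]
Thus \eqref{cost} and the induction hypothesis yield
\begin{align}
c&\ge f_\kappa(S)+0.0017a+\sum_{T'\text{ ordinary}}\bigl(c(T')-\kappa x(T')\bigr),\label{first}\\
c&\ge f_{2/5}(S)-0.0314a-0.0014m.\label{second}
\end{align}
Each term of the sum in \eqref{first} is at least $(1-5\kappa/2)c(T')\ge0.16\,c(T')\ge0$. There are four cases.

\medskip
\noindent\emph{Case 1: $a\ge4$.}
Here $S\ge3$ and $x\le1/48$. As $T\ne W$, there is a branch $T'$ besides four chosen copies of $E$. If $T'$ is not light, then $x\le1/72$, and \eqref{first} gives $c>0.0067>\frac25x$. If $T'$ is light, then it is ordinary, and \eqref{light} and \eqref{first} give $c>0.03>\frac25x$.

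\medskip
\noindent\emph{Case 2: $a\le3$ and $m\ge8$.}
Here $x\le3^{-8}<0.0002$. If $a\ge1$, then \eqref{first} gives $c>0.001$. If some branch is $K$, then it gives $c>\ell-\kappa-10^{-5}>0.09$. So we may assume that no branch is $E$ or $K$.

Put $S_0:=1+m/48$, so that $S_0\le S$. Applying (a) to the ordinary branches, we get
\begin{equation}\label{third}
c\ge\ell-\eta-\log S+\kappa(S_0-1)+\tfrac25(S-S_0).
\end{equation}
As a function of $S$, the right-hand side decreases until $S=5/2$ and increases afterwards. If $S_0\le5/2$, it follows that $c\ge f_\kappa(5/2)>0.015$, which is enough.

If $S_0>5/2$, then $m>72$, and the right-hand side of \eqref{third} is at least its value $f_\kappa(S_0)$ at $S=S_0$. For $m\ne96$, Lemma~\ref{num}(vi) now gives $c>10^{-5}>3^{-72}\ge x$. For $m=96$ the root is a hub, so we may omit the term $-\eta$. Then \eqref{exact} and \eqref{xbound} give
\[
c\ge865\delta>\tfrac25\cdot3^{-97}\ge\tfrac25x.
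\]

\medskip
In the two remaining cases $a\le3$. Put $h:=f_{2/5}(S)-0.0314a$. By Lemma~\ref{num}(i) we have $h>0.02$, and
\begin{equation}\label{hbound}
h\ge\frac25\cdot\frac{2^{-a}}{S}\quad\text{if }a\in\{2,3\},\qquad\qquad
h\ge\frac23\cdot\frac25\cdot\frac{2^{-a}}{S}\quad\text{if }a\in\{0,1\}.
\end{equation}
Indeed, for $a=3$ we have $h>0.02$ and $S\ge5/2$, and for $a=2$ we have $h>0.05$ and $S\ge2$. For $a\le1$ we have $h\ge2^{-a}f_{2/5}(S)$, and $f_{2/5}(S)>4/(15S)$.

\medskip
\noindent\emph{Case 3: $a\le3$ and $1\le m\le7$.}
Since $0.0014m<h/2$, inequalities \eqref{second}, \eqref{hbound} and \eqref{xbound} give
\[
c\ge\frac h2\ge\frac25\cdot\frac{2^{-a}}{3S}\ge\frac25x.
\]

\medskip
\noindent\emph{Case 4: $a\le3$ and $m=0$.}
Now $c\ge h$. By \eqref{xbound} and \eqref{hbound}, we are done if $a\ge2$ or if some ordinary branch is not light. So assume that $a\le1$ and that all ordinary branches are light. They then satisfy \eqref{light}.

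If $a=1$, then as $\ell/2-c(E)<0.05$, Lemma~\ref{num}(iv) gives
\[
c\ge f_\ell(S)-0.05>\frac1{5S}\ge\frac25x.
\]

Finally, let $a=0$. It suffices to show that $c\ge2/(5S)$. Let $j$ be the number of branches that are copies of $K$; all other branches satisfy (b). If $j=0$, then $c\ge f_{1/2}(S)>2/(5S)$. If $j\ge2$, then $S\ge3$ and $c\ge f_\ell(S)>0.19>2/(5S)$. If $j=1$, then there is a second branch, because $T\ne E$. So $S>2$ and
\[
c\ge2\ell-\eta-\log S+\max\{0.19,\ (S-2)/2\}.
\]
For $S\le2.3$, the first term in the maximum gives $c>0.21>2/(5S)$. The bound given by the second term is increasing for $S\ge2$, so for $S\ge2.3$ it gives $c>0.178>2/(5S)$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The trees $E$ and $W$ have positive cost, and by Lemma~\ref{key} so does every other rooted tree. Hence
\begin{equation}\label{upper}
s(T)\le\exp\bigl(\ell|T|-\eta\,b(T)\bigr)
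\end{equation}
for all $T$, and so $\log\lambda\le\ell$. Together with Proposition~\ref{sup}(iii), this gives
\[
\frac{3^{-97}}{2600}<\log\lambda-\log\beta\le\frac{3^{-97}}{2100}.
\]
Since $8.0\cdot10^{-47}<3^{-97}\beta<8.1\cdot10^{-47}$, the stated bounds on $\lambda$ follow. The other assertions are parts (i) and (iv) of Proposition~\ref{sup}.
\end{proof}

\section{Proof of Theorem \ref{stab}}\label{sec:stab}

Inequality \eqref{upper} shows that a tree with many 2-packings has few irregular vertices. We must also rule out the possibility that these few vertices carry many regular branches.

\begin{proof}[Proof of Theorem \ref{stab}]
Let $T$ be a spanning tree of $G$, with an arbitrary root. By \eqref{cover}, \eqref{ps} and \eqref{upper},
\[
\beta^n\le p(T)\le2\beta^n\exp\bigl(\delta n-\eta\,b(T)\bigr).
\]
As $\delta<2.6\cdot10^{-50}$, we have $b(T)\le3\cdot10^{-44}n$ for large $n$.

We now partition $V(T)$ into subtrees. All descendants of a regular vertex are regular, and the root of $T$ is not regular once $n>9$. For each vertex $v$ that is not regular, let $R_v$ consist of $v$ together with those branches of $T_v$ that are copies of $K$, $E$ or $W$. The trees $R_v$ partition $V(T)$, and $R_v$ is a copy of $U$ whenever $v$ is a hub. Let $r$ be the total number of vertices in the trees $R_v$ with $v$ irregular. It is enough to prove that $r\le10^{-39}n$.

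If $v$ is a hub, then $p(R_v)=(1+3^{-97})\beta^{865}$. Suppose that $v$ is irregular and that $R_v$ has $d$ branches. Each branch $T'$ is one of $K$, $E$ and $W$, and so satisfies $s(T')\le48^{|T'|/9}$. Also $\log(2(1+d))\le10+10^{-4}d$ for all $d\ge0$, and $\log\beta-\frac19\log48>7\cdot10^{-4}$. By Lemma~\ref{rec} and \eqref{ps},
\[
p(R_v)\le2(1+d)\,48^{|R_v|/9}\le\beta^{|R_v|}\exp\bigl(10-6\cdot10^{-4}|R_v|\bigr).
\]
Multiplying these bounds and applying \eqref{cover}, we obtain
\[
\beta^n\le\beta^n\exp\bigl(3^{-97}n+10\,b(T)-6\cdot10^{-4}r\bigr).
\]
Thus $6\cdot10^{-4}r\le(3^{-97}+3\cdot10^{-43})n$, which gives $r\le10^{-39}n$.
\end{proof}

\section{Conclusion}\label{sec:end}

We have located the growth rate of the number of 2-packings in connected graphs to within $10^{-50}$, and identified the tree from which the extremal graphs are almost entirely built.

The proof of Proposition~\ref{sup} shows why the last step towards an exact value is delicate. Every rooted tree $T$ can be improved by joining roughly $2/x(T)$ copies of it to a new root. For the trees relevant here, the value of $x$ at the new root is exponentially small in the number of copies. Starting from $E$, this process uses $4$ copies, then $96$, then $2\cdot3^{97}$, and so on, and the successive gains shrink extremely fast. This suggests the following question.

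\begin{ques}
Is $\lambda$ transcendental?
\end{ques}

Theorem~\ref{main} determines the order of magnitude of $p(n)$ along a subsequence.

\begin{ques}
Is $p(n)=\Theta(\lambda^n)$?
\end{ques}

Finally, the problem makes sense for larger distances. A recursion like that of Lemma~\ref{rec} is still available, although it has more parameters.

\begin{ques}
For fixed $k\ge3$, what is the growth rate of the maximum number of sets with pairwise distances greater than $k$ in a connected graph on $n$ vertices?
\end{ques}

\end{document}
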